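\documentclass[12pt]{amsart}

\usepackage{amssymb, mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The soft Oka principle without automorphisms]{The soft Oka principle for embeddings of open Riemann surfaces into $(\C^*)^2$, without automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Ritter's soft Oka principle, with approximation and interpolation, for proper holomorphic embeddings of open Riemann surfaces into $(\C^*)^2$. The boundary of an embedded curve is pushed outwards by repeated use of one explicit, locally defined shear. This replaces the exposing of boundary points, the nice projection property, and Anders\'en-Lempert theory.
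\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

\noindent
Which open Riemann surfaces are biholomorphic to closed complex submanifolds of $\C^2$? This classical problem becomes tractable once the complex structure may vary. \v Cerne and Forstneri\v c \cite{CF} found an embeddable complex structure on the interior of each compact orientable bordered surface, and Alarc\'on and L\'opez \cite{AL} did the same for all open orientable surfaces. Ritter \cite{Ritter} then took $(\C^*)^2$ as the target and prescribed the homotopy class of the embedding. We give a simpler proof of his theorem, whose basic form is the following.

\begin{theorem}[Ritter]
\label{thm:basic}
Every continuous map $f$ from an open Riemann surface $X$ to $(\C^*)^2$ is homotopic to a proper holomorphic embedding on some domain $\Omega \subset X$, onto which $X$ can be shrunk by a smooth isotopy of embeddings.
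\end{theorem}

The full statement, Theorem~\ref{thm:main} below, adds approximation on an $\OO(X)$-convex compact set and interpolation on a discrete set. It is \cite[Theorem~4.2]{Ritter}, with the same hypotheses and conclusions. Pulling back the complex structure along the isotopy gives the form known as the soft Oka principle.

\begin{corollary}[Ritter]
Every continuous map from an open Riemann surface to $(\C^*)^2$ is homotopic to a proper embedding that is holomorphic for a smoothly deformed complex structure.
\end{corollary}

The central difficulty is to move the boundary of an embedded bordered surface far away without creating double points. The proofs in \cite{AL,Ritter} follow Wold \cite{Wold} and Forstneri\v c and Wold \cite{FW}. So does the streamlined treatment of the target $\C^2$ by Alarc\'on and Forstneri\v c \cite{AF}, which is the simplest we know. One exposes a point of each boundary curve and sends it to infinity by a rational shear, arranging that the resulting unbounded curves project nicely. These curves are then expelled by an Anders\'en-Lempert automorphism, corrected by a further shear. In $(\C^*)^2$ this also calls for the volume density property and for a volume preserving approximation theorem in thin tubes.

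We need none of these steps. Since the surface may be trimmed, the map that moves it need not be defined on the whole target. We use the maps
\[
 q \longmapsto \phi_{\exp(nH(q))}(q), \qquad \Re H(q) \le 0,
\]
where $\phi_t$ is the \emph{local} flow of a vector field tangent to the fibres of a holomorphic function $H$. Such a map is injective because it preserves these fibres. For large $n$ it is nearly the identity on compact subsets of $\{\Re H < 0\}$, while it moves $\{\Re H = 0\}$ by a definite amount. This carries the boundary past a small cap of a holomorphically convex set, and finitely many caps take us to any compact set. Beyond textbook material, we quote only Mergelyan's theorem and Stolzenberg's theorem on hulls of curves, both of which also underlie the earlier proofs.

Several ingredients have known antecedents. Sequences of coordinate shears were used to embed planar domains by Globevnik and Stens\o nes \cite{GS}, and shears along more general flows were studied by Varolin \cite{Varolin}. Lifting a boundary along small discs is the method of Forstneri\v c and Globevnik \cite{FG} and of Drinovec Drnov\v sek and Forstneri\v c \cite{DF}, although in dimension two it may create double points. Proceeding cap by cap is a form of Grauert's bump method. We attach handles by Mergelyan approximation as in \cite{AL,Ritter}, and our use of Stolzenberg's theorem is close to that in \cite{AF,AW,Wold}. What appears to be new is the combination of local shears and trimming in Lemma~\ref{lem:cap}, and the resulting proof of Proposition~\ref{prop:push}.

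Section~\ref{sec:pushing} proves that proposition. Section~\ref{sec:enlarging} turns it into an inductive step, which treats handles and interpolation points together. Section~\ref{sec:main} carries out the induction.

\section{Pushing techniques for $(\C^*)^2$}
\label{sec:pushing}

\noindent
Throughout, $X$ is an open Riemann surface and $Y = (\C^*)^2$, with coordinates $(z,w)$ and the Euclidean distance of $\C^2$. The $\OO(Y)$-convex hull of a compact set $Q \subset Y$ is denoted by $\widehat Q$, and $\D$ is the open unit disc.

\begin{definition}
A \emph{region} is a compact smoothly bounded domain $L \subset X$, possibly disconnected or empty, with boundary $bL$ and interior $\mathring L$. A region $M$ is a \emph{thickening} of $L$ if $L \subset \mathring M$ and $M \setminus \mathring L$ is a union of disjoint closed annuli, each joining a component of $bL$ to a component of $bM$. A map \emph{embeds} a compact subset of $X$ if it is an injective holomorphic immersion into $Y$ on a neighbourhood of that set.
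\end{definition}

Surfaces will be trimmed by means of the following observation.

\begin{lemma}
\label{lem:trim}
Let $M$ be a thickening of $L$, and let $Z$ be a compact set with $L \subset Z \subset M$, no component of which meets both $L$ and $bM$. For each open set $O \supset Z$ there is a thickening $M' \subset M$ of $L$ with $bM' \subset O \setminus Z$.
\end{lemma}

\begin{proof}
Components and quasicomponents of $Z$ coincide, so some relatively open and closed set $Z' \subset Z$ contains $L$ and misses $bM$. Take a region in $(O \cap \mathring M) \setminus (Z \setminus Z')$ whose interior contains $Z'$. Its boundary lies in $O \setminus Z$ and separates $bL$ from $bM$. It therefore includes a non-contractible circle in each annulus of $M \setminus \mathring L$. Cut $M$ along one such circle in each annulus.
\end{proof}

For the rest of this section, fix a region $L$, a finite set $A \subset L$, a compact set $P \subset Y$, and a map $g$ that embeds a thickening $M$ of $L$ and satisfies $g(M \setminus \mathring L) \cap P = \varnothing$. Put
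\[
 Q = P \cup g(L).
\]

\begin{definition}
\label{def:avoidable}
A compact set $D \subset Y$ is \emph{avoidable} if for every $\epsilon > 0$ there are a thickening $M' \subset M$ of $L$ and a map $g'$ embedding $M'$ such that
\begin{enumerate}[(a)]
 \item $\lvert g' - g \rvert < \epsilon$ on $L$ and $g' = g$ on $A$,
 \item $g'(M' \setminus \mathring L) \cap P = \varnothing$,
 \item $g'(bM') \cap D = \varnothing$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:push}
If $g(bM) \cap \widehat Q = \varnothing$, then every compact subset of $Y$ is avoidable.
\end{proposition}

We prepare the proof with two lemmas. The first adds one cap to an avoidable set.

\begin{lemma}
\label{lem:cap}
Let $D$ be an $\OO(Y)$-convex compact set with $Q \subset \mathring D$, and let $H \in \OO(Y)$ satisfy $\Re H < 0$ on $Q$. Let $\xi$ be a holomorphic vector field on $Y$ with $\xi H = 0$, whose flow $\phi_t$ exists near $D$ for all $t \in \overline\D$. Assume that, for $q \in D$,
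\begin{equation}
\label{eq:exit}
 \phi_t(q) \notin D \quad \text{whenever } \Re H(q) = 0 \text{ and } \lvert t \rvert = 1.
\end{equation}
If $D^- = D \cap \{\Re H \le 0\}$ is avoidable, then so is $D$.
\end{lemma}

\begin{proof}
Since $D^-$ is avoidable, we may replace $M$ and $g$ so that $g(bM) \cap D^- = \varnothing$, keeping $g(L) \subset \mathring D \cap \{\Re H < 0\}$. Let $W$ be an $\OO(Y)$-convex compact neighbourhood of $D$, so small that the flow exists near $W$ for $t \in \overline\D$ and \eqref{eq:exit} holds for $q \in W$. By Lemma~\ref{lem:trim} with $Z = g^{-1}(D^-)$, we may shrink $M$ so that $g(bM) \subset W \setminus D^-$. The maximum principle then gives $g(M) \subset W$.

\emph{The shear.} Put $u = H \circ g$ and
\[
 B(\zeta) = \prod_{a \in A} \frac{\zeta - u(a)}{\zeta + \overline{u(a)}}, \qquad T_n(\zeta) = e^{n\zeta} B(\zeta).
\]
Then $\lvert T_n \rvert \le 1$ on the closed left half-plane, with equality on its boundary. For $q$ near $W$ with $\Re H(q) \le 0$, define
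\[
 \theta_n(q) = \phi_{T_n(H(q))}(q).
\]
The map $\theta_n$ preserves $H$, and on each fibre of $H$ it is the flow for a fixed time. It is therefore injective, and hence biholomorphic where $\Re H < 0$. Let $g_n = \theta_n \circ g$ on $M^- = M \cap \{\Re u \le 0\}$. Then $g_n = g$ on $A$, and
\begin{equation}
\label{eq:converge}
 g_n \to g \quad \text{uniformly on } M \cap \{\Re u \le -\delta\} \text{ for each } \delta > 0.
\end{equation}
In particular $g_n \to g$ on $L$. As $H \circ g_n = u$, the set $g_n^{-1}(P)$ lies in $\{\Re u \le -\delta\}$ for a fixed $\delta > 0$. Thus \eqref{eq:converge} also shows that $g_n(M^- \setminus \mathring L)$ misses $P$ for large $n$.

The compact set $Z_n = g_n^{-1}(D)$ contains $L$ for large $n$, and it lies in $\{\Re u < 0\}$ by \eqref{eq:exit}. We claim that for large $n$ no component of $Z_n$ meets both $L$ and $bM$. Granting this, Lemma~\ref{lem:trim} gives a thickening $M' \subset M$ of $L$ with $bM' \subset \{\Re u < 0\} \setminus Z_n$. By the maximum principle $\Re u < 0$ on $M'$. Hence $g_n$ embeds $M'$ and satisfies (a)--(c).

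\emph{Proof of the claim.} Suppose that, along a subsequence, a component $C_n$ of $Z_n$ meets $L$ and contains a point $x_n \in bM$. We may assume that $x_n \to x \in bM \cap M^-$. Then $g(x) \notin D$, so \eqref{eq:converge} forces $\Re u(x) = 0$. Each component of $M$ meets $L$, where $\Re u < 0$, so $u$ is not constant near $x$.

Choose $G \in \OO(Y)$ with $\lvert G(g(x)) \rvert > \max_D \lvert G \rvert$. By the maximum principle, the component of
\[
 \{t \in \overline\D : \lvert G(\phi_t(g(x))) \rvert > \max\nolimits_D \lvert G \rvert\}
\]
containing $0$ reaches $b\D$. It thus contains a simple polygonal arc $\lambda$ from $0$ to $b\D$. Take a closed disc $\Delta \subset X \setminus L$ centred at $x$, so small that
\begin{itemize}
 \item $\phi_t(g(y)) \notin D$ for all $y \in \Delta$ and $t \in \lambda$,
 \item $B \circ u$ has a holomorphic logarithm near $\Delta$,
 \item $u \ne u(x)$ on $b\Delta$.
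\end{itemize}
The continuum $C_n$ leaves $\Delta$, so for large $n$ the component $C_n'$ of $C_n \cap \Delta$ through $x_n$ contains a point $y_n \in b\Delta$. We may assume that $y_n \to y \in b\Delta$. Since $0 \in \lambda$, we have $g(y) \notin D$, and so $\Re u(y) = 0$ by \eqref{eq:converge}.

On $C_n'$ the function $T_n \circ u = e^{nu}(B \circ u)$ takes values in $\overline\D \setminus \lambda$, where the argument has a bounded continuous branch. As $C_n'$ is connected, the oscillation of $n \Im u + \arg (B \circ u)$ on it is bounded independently of $n$. Hence $\Im u(y_n) - \Im u(x_n) \to 0$. This gives $u(y) = u(x)$, contrary to the choice of $\Delta$.
\end{proof}

The second lemma supplies the functions $H$. We crease a Morse exhaustion function through its critical points, so that critical levels will need no separate treatment.

\begin{lemma}
\label{lem:exhaustion}
Let $\Gamma, C \subset Y$ be compact sets with $\Gamma \cap \widehat Q = \varnothing$. There are a continuous exhaustion function $\rho : Y \to \R$ and a number $b > 1$ such that
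\begin{enumerate}
 \item $\rho < 1$ on $Q$, $\rho > 1$ on $\Gamma$, and $\rho < b$ on $C$,
 \item every set $D_c = \{\rho \le c\}$ is $\OO(Y)$-convex,
 \item for each $p \in D_b$ there is $H_p \in \OO(Y)$ with $H_p(p) = 0$, $dH_p(p) \ne 0$, and $\Re H_p < 0$ on $D_{\rho(p)} \setminus \{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many functions in $\OO(Y)$ whose largest modulus is less than $1$ on $Q$ and greater than $1$ on $\Gamma$. High powers of these, together with small multiples of $z^{\pm 1}$ and $w^{\pm 1}$, form a proper embedding $\iota : Y \to \C^d$ such that $\rho_0 = \lvert \iota \rvert^2$ satisfies (1) for some $b > 1$. After a small generic translation of $\iota$, the function $\rho_0$ is Morse \cite[Theorem~6.6]{Milnor}.

Let $p_i$ be the finitely many critical points in $\{\rho_0 \le b\}$, and let $\beta_i$ be the real Hessian of $\rho_0$ at $p_i$. By strict plurisubharmonicity there are vectors $v_i$ with $\beta_i(v_i,v_i) = 1$. Choose a holomorphic polynomial $\ell$ with $\ell(p_i) = 0$ and $d(\Re \ell)(p_i) = \beta_i(v_i,\cdot)$ for all $i$. Put $\rho_s = \rho_0 + s \Re \ell$ for small real $s \neq 0$. By the implicit function theorem, each critical point of $\rho_s$ in $\{\rho_0 \le b\}$ has the form $p_i - s v_i + O(s^2)$, and there
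\[
 s \Re \ell = -s^2 + O(s^3) < 0.
\]
Thus $\rho_s$ has no critical point in $\{\rho_0 \le b,\ s \Re \ell \ge 0\}$.

Set $\rho = \rho_0 + \delta \lvert \Re \ell \rvert = \max(\rho_\delta, \rho_{-\delta})$ for a small $\delta > 0$. Then (1) persists. Condition (2) holds because $D_c$ is the preimage of a closed convex set under $(\iota,\ell)$. Given $p \in D_b$, choose $s = \pm\delta$ with $s \Re \ell(p) \ge 0$, and use the Hermitian product of $\C^d$ to define
\[
 H_p = 2 \langle \iota - \iota(p), \iota(p) \rangle + s(\ell - \ell(p)).
\]
Then
\[
 \Re H_p + \lvert \iota - \iota(p) \rvert^2 = \rho_s - \rho_s(p) \le \rho - \rho(p)
\]
and $d(\Re H_p)(p) = d\rho_s(p) \neq 0$, which proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
Given a compact set $C$, apply Lemma~\ref{lem:exhaustion} with $\Gamma = g(bM)$. The map $g$ itself shows that $D_1$ is avoidable. We prove that each $c \in [1,b]$ admits $\eta > 0$ such that $D_{c+\eta}$ is avoidable if $D_{c-\eta}$ is. Applied to the supremum of those $c \le b$ for which $D_c$ is avoidable, this shows that $D_b \supset C$ is avoidable.

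Let $\rho(p) = c$. The vector field
\[
 \xi_p = \kappa \left( \frac{\partial H_p}{\partial w} \frac{\partial}{\partial z} - \frac{\partial H_p}{\partial z} \frac{\partial}{\partial w} \right), \qquad \kappa > 0,
\]
annihilates $H_p$ and does not vanish at $p$. For small $\kappa$ its flow $\phi_t$ exists near $D_{c+1}$ for $t \in \overline\D$, and $\phi_t(p) \ne p$ for $\lvert t \rvert = 1$. Since $H_p(\phi_t(p)) = 0$, we get $\phi_t(p) \notin D_c$ for $\lvert t \rvert = 1$. The compact caps
\[
 D_{c+\eta} \cap \{\Re H_p \ge -\eta\}
\]
decrease to $\{p\}$ as $\eta \downarrow 0$. So for some $\eta = \eta_p \in (0,1)$ the cap misses $Q$, and its images under $\phi_t$, $\lvert t \rvert = 1$, miss $D_{c+\eta_p}$.

Among the functions $H_p + \eta_p$, choose finitely many, $H_1, \dots, H_m$, such that the sets $\{\Re H_j > 0\}$ cover $\{\rho = c\}$. They also cover $\{\lvert \rho - c \rvert \le \eta\}$ for some $\eta > 0$ smaller than the corresponding numbers $\eta_p$. The compact sets
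\[
 E_k = D_{c+\eta} \cap \bigcap_{j > k} \{\Re H_j \le 0\}, \qquad k = 0, \dots, m,
\]
are $\OO(Y)$-convex and contain $Q$ in their interiors. Moreover, $E_0 \subset D_{c-\eta}$ and $E_m = D_{c+\eta}$. Lemma~\ref{lem:cap} applies to $E_k$, $H_k$ and the corresponding field $\xi_p$. It shows that $E_k$ is avoidable if $E_{k-1}$ is, and this completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{prop:push} holds, with the same proof, in any Stein surface $Y$. Replace $(z^{\pm 1}, w^{\pm 1})$ by a proper embedding of $Y$ into an affine space, and take $\xi_p = \kappa((\xi_2 H_p)\xi_1 - (\xi_1 H_p)\xi_2)$, where $\xi_1, \xi_2$ are holomorphic vector fields spanning $T_pY$.
\end{remark}

\section{Enlarging an embedded surface with control over its boundary}
\label{sec:enlarging}

\noindent
We now combine Proposition~\ref{prop:push} with the attachment of handles. For $r \in \R$ let
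\[
 P_r = \{(z,w) \in Y : (\log \lvert z \rvert, \log \lvert w \rvert) \in [-r,r]^2\}.
\]
This compact set is $\OO(Y)$-convex, and it is empty if $r < 0$. Products, exponentials and logarithms are taken componentwise. We write each modification of a map $g : X \to Y$ as $g e^h$ with $h : X \to \C^2$ continuous, which makes it unnecessary to keep track of homotopies.

Discrete sets are understood to be closed. A \emph{diffeotopy} of $X$ is a smooth family of diffeomorphisms $\psi_t$, $t \in [0,1]$, with $\psi_0 = \id_X$. It is \emph{fixed near} a set if all the $\psi_t$ are the identity on one neighbourhood of that set.

We quote the following two results.

\begin{theorem}[{Mergelyan; see \cite[Theorem~16]{FFW}}]
\label{thm:mergelyan}
Let $E \subset X$ be the union of a region $L$ and finitely many disjoint smooth arcs that meet $L$ transversely and only at endpoints. A function that is holomorphic near $L$ and smooth along the arcs is a $\CC^1(E)$-limit of functions holomorphic near $E$.
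\end{theorem}

Values at finitely many points can be preserved, by adding a small linear combination of fixed functions in $\OO(X)$.

\begin{theorem}[{Stolzenberg \cite[Theorem, part~A]{Stolzenberg}}]
\label{thm:stolzenberg}
If $\Sigma \subset Y$ is the union of $P_r$ and finitely many compact smooth curves, then $\widehat\Sigma \setminus \Sigma$ is a closed analytic subset of $Y \setminus \Sigma$.
\end{theorem}

Stolzenberg's statement concerns polynomial hulls, with any polynomially convex compact set in place of $P_r$. It applies here through the embedding $(z^{\pm 1}, w^{\pm 1}) : Y \to \C^4$.

\begin{lemma}
\label{lem:handles}
Let $L$ and $N$ be regions such that $L \subset \mathring N$ and every component of $N \setminus L$ meets $bN$. Let $S \subset X$ be a discrete set missing $bL \cup bN$. Suppose that a continuous map $g : X \to Y$ embeds $L$, is injective on $S$, and sends $bL \cup (S \setminus L)$ into $Y \setminus P_r$. For every $\epsilon > 0$ there are a diffeotopy $\psi_t$, fixed near $L \cup S$, and a continuous map $h : X \to \C^2$ such that, with $L' = \psi_1(N)$ and $g' = g e^h$,
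\begin{enumerate}
 \item $h = 0$ on $S$ and $\lvert h \rvert < \epsilon$ on $L$,
 \item $g'$ embeds $L'$,
 \item $g'(L' \setminus \mathring L) \cap P_r = \varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define $h$ and $g' = g e^h$ on a spine of $N$. Let $\mu \in \OO(X)$ have zero set $S \cap L$. Near $L$ put $g' = g + \mu v$, with $v \in \C^2$ small, and let $h$ be the small logarithm of $g'/g$. For almost every $v$, the curve $g'(L)$ misses the finite set $g((S \cap N) \setminus L)$. Indeed, the zeros of $\mu$ are harmless because $g$ is injective on $S$, and the other points of $L$ exclude only a set of $v$ of real dimension at most two.

Enlarge $(S \cap N) \setminus L$ to a finite subset of $\mathring N \setminus L$ that meets every component. Choose $h$ on this set, with $h = 0$ at the points of $S$, so that the values of $g'$ are distinct and lie outside $P_r \cup g'(L)$. Extend $g'$ to an embedding of a small closed disc about each of these points, and extend $h$ accordingly. Let $L^*$ be the union of $L$ and the discs. If the discs are small, then $g'$ embeds $L^*$ and $g'(L^* \setminus \mathring L)$ misses $P_r$.

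Every component of $N \setminus \mathring L^*$ meets both $bL^*$ and $bN$, so this cobordism has a handle decomposition with only $1$-handles. Hence $N$ is a regular neighbourhood of a set $E \subset \mathring N$ obtained by attaching disjoint arcs transversely to $L^*$. Note that $S \cap N \subset \mathring L^*$. Thus $N$ can be moved into any neighbourhood of $E$ by a diffeotopy fixed near $E \cup S$.

Since $\R^2 \setminus [-r,r]^2$ is connected, we can extend $h$ along the arcs, leaving it unchanged near $L^*$, so that $g'$ maps them into $Y \setminus P_r$. As $Y$ has real dimension four, a small perturbation along the arcs makes $g'$ a smooth immersion on them and injective on $E$.

Now apply Theorem~\ref{thm:mergelyan}, preserving the values on $S \cap N$, and change $h$ by the corresponding small logarithm. The new map $g'$ embeds $E$, and $g'(O \setminus \mathring L)$ misses $P_r$ for a thin regular neighbourhood $O \subset N$ of $E$, on which $g'$ is still an embedding. The logarithm $h$ of $g'/g$ extends from $E$ to $O$. Finally, move $N$ into $\mathring O$ as above, and multiply $h$ by a cutoff function that is supported in $\mathring O$ and equals $1$ near the image $L'$ of $N$.
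\end{proof}

\begin{lemma}
\label{lem:step}
In Lemma~\ref{lem:handles}, given $R \in \R$, we can also achieve
\begin{enumerate}
 \setcounter{enumi}{3}
 \item $g'(bL') \cap P_R = \varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_1$ and $g_1 = g e^{h_1}$ be given by Lemma~\ref{lem:handles}. We use that lemma a second time to obtain the hypothesis of Proposition~\ref{prop:push}.

Choose $s$ with $P_r \cup g_1(L_1) \subset \mathring P_s$. Choose a thickening $N_1$ of $L_1$ containing no further points of $S$, and a point $a_i$ inside each annulus of $N_1 \setminus \mathring L_1$. Alter $g_1$ continuously near the points $a_i$ so that they have distinct images outside $P_s \cup g(S)$. Apply Lemma~\ref{lem:handles} to the altered map, the regions $L_1 \subset N_1$, and the set $S \cup \{a_i\}$. We obtain a thickening $M$ of $L_1$, again with no further points of $S$ and with a point $a_i$ inside each annulus. We also obtain a map $g_2$ embedding $M$, as close to $g_1$ on $L_1$ as we wish and equal to $g$ on $S$, such that
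\[
 g_2(M \setminus \mathring L_1) \cap P_r = \varnothing, \qquad Q := P_r \cup g_2(L_1) \subset P_s, \qquad g_2(a_i) \notin P_s.
\]

By the maximum principle, $\widehat Q$ is the hull of $\Sigma = P_r \cup g_2(bL_1)$. Since $g_2$ maps $\mathring M \setminus L_1$ into $Y \setminus \Sigma$, Theorem~\ref{thm:stolzenberg} shows that $g_2^{-1}(\widehat Q)$ is analytic in each annulus of $\mathring M \setminus L_1$. It omits the points $a_i$, because $\widehat Q \subset P_s$, so it is countable there. We may therefore shrink $M$ so that $g_2(bM) \cap \widehat Q = \varnothing$.

Apply Proposition~\ref{prop:push} to $g_2$ and $L_1$, with $P = P_r$ and $A = S \cap L_1$. It gives a thickening $L' \subset M$ of $L_1$ and a map $g'$ embedding $L'$ which satisfies (4), is close to $g_1$ on $L_1$, equals $g$ on $A$, and sends $L' \setminus \mathring L_1$ into $Y \setminus P_r$. As $g_1(L_1 \setminus \mathring L)$ misses $P_r$, close approximation gives (3).

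The small logarithm of $g'/g_1$ on $L_1$ extends to a slight thickening of $L'$, since the latter deformation retracts onto $L_1$. Cutting it off outside a neighbourhood of $L'$ and adding $h_1$ gives $h$. To obtain $\psi_t$, compose the diffeotopy that takes $N$ to $L_1$ with one that takes $L_1$ to $L'$ and is supported near $L' \setminus \mathring L_1$.
\end{proof}

\section{Main theorem}
\label{sec:main}

\noindent
It remains to apply Lemma~\ref{lem:step} along an exhaustion of $X$.

\begin{theorem}[{Ritter \cite[Theorem~4.2]{Ritter}}]
\label{thm:main}
Suppose that $K$ is an $\OO(X)$-convex compact subset and $S$ a discrete subset of an open Riemann surface $X$. Suppose that $f : X \to (\C^*)^2$ is continuous, is a holomorphic embedding near $K$, and restricts to a proper injection on $S$. For every $\epsilon > 0$ there are a smooth isotopy of smooth embeddings $\Phi_t : X \to X$, a continuous family of continuous maps $f_t : \Phi_t(X) \to (\C^*)^2$, and open sets $U \subset V$ with $K \subset U$ and $S \subset V$, such that for all $t \in [0,1]$
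\begin{enumerate}
 \item $\Phi_0 = \id_X$,
 \item $\Phi_t$ is the identity on $V$,
 \item $f_0 = f$,
 \item $f_t$ is a holomorphic embedding on $U$,
 \item $\lvert f_t - f \rvert < \epsilon$ on $K$,
 \item $f_t = f$ on $S$,
 \item $f_1$ is a proper holomorphic embedding of $\Phi_1(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a smooth strictly subharmonic exhaustion function on $X$ that is negative on $K$ and positive outside a neighbourhood on which $f$ is a holomorphic embedding \cite[Theorem~5.1.6]{Hormander}. Suitable regular sublevel sets give regions $K_0, K_1, \dots$ exhausting $X$ such that $K \subset \mathring K_0$, the map $f$ embeds $K_0$, $K_j \subset \mathring K_{j+1}$, and $S \cap bK_j = \varnothing$. (If $K$ is empty, take $K_0$ empty.) By the maximum principle, each component of $K_{j+1} \setminus K_j$ meets $bK_{j+1}$. Since $f\rvert_S$ is proper, there are numbers $r_j \to \infty$, with $r_0 < 0$, such that
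\[
 f(S \setminus K_j) \cap P_{r_j} = \varnothing.
\]
Fix an open set $U$ with $K \subset U \Subset \mathring K_0$.

\emph{The induction.} We construct diffeotopies $\sigma_{j,t}$, $j \ge 1$, fixed near $K_{j-1} \cup S$, and continuous maps $h_j : X \to \C^2$ vanishing on $S$. Write
\[
 \Psi_j = \sigma_{1,1} \circ \dots \circ \sigma_{j,1}, \qquad L_j = \Psi_j(K_j), \qquad g_j = f e^{h_j},
\]
starting from $\Psi_0 = \id_X$ and $h_0 = 0$. Since $\Psi_{j+1} = \Psi_j$ on $K_j$, we have $L_j \subset \mathring L_{j+1}$. We require, for $j \ge 0$, that
\begin{enumerate}[(i)]
 \item $g_j$ embeds $L_j$ and $g_j(bL_j) \cap P_{r_j} = \varnothing$,
 \item $g_{j+1}(L_{j+1} \setminus \mathring L_j) \cap P_{r_j} = \varnothing$,
 \item $\lvert h_{j+1} - h_j \rvert < \delta_j$ on $L_j$.
\end{enumerate}
The number $\delta_j > 0$ is chosen once $g_j$ is known, with $\delta_j \le \delta_{j-1}/2$ if $j \ge 1$. By the Cauchy estimates we can take it so small that the following holds for each continuous $k : L_j \to \C^2$ that is holomorphic on $\mathring L_j$ and satisfies $\lvert k \rvert \le 2\delta_j$.
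\begin{enumerate}[(i)]
 \setcounter{enumi}{3}
 \item If $j = 0$, then $f e^k$ embeds $\overline U$ and $\lvert f e^k - f \rvert < \epsilon$ on $K$. If $j \ge 1$, then $g_j e^k$ embeds $L_{j-1}$ and sends $L_j \setminus \mathring L_{j-1}$ into $Y \setminus P_{r_{j-1}}$.
\end{enumerate}

Condition (i) holds for $j = 0$. Suppose that we have reached stage $j$. As $\Psi_j$ fixes $S$ pointwise, $g_j(S \setminus L_j) = f(S \setminus K_j)$ misses $P_{r_j}$. Lemma~\ref{lem:step} therefore applies to $g_j$ and the regions $L_j \subset \Psi_j(K_{j+1})$, with $r = r_j$, $R = r_{j+1}$ and tolerance $\delta_j$. From the resulting $\psi_t$ and $h$, define
\[
 \sigma_{j+1,t} = \Psi_j^{-1} \circ \psi_t \circ \Psi_j, \qquad h_{j+1} = h_j + h.
\]
Then $\Psi_{j+1} = \psi_1 \circ \Psi_j$, so $L_{j+1}$ is the region $L'$ of the lemma, and the induction continues.

\emph{The isotopy.} Put
\[
 \Phi_t = \lim_{j \to \infty} \sigma_{1,t} \circ \dots \circ \sigma_{j,t}.
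\]
On $K_j$ all factors after the $j$th are the identity. Hence $\Phi_t$ is a smooth family of injective local diffeomorphisms, $\Phi_0 = \id_X$, and $\Phi_1(X)$ is the open set $\Omega = \bigcup_j L_j$. For the same reason, each point of $K_0 \cup S$ has a neighbourhood on which every $\Phi_t$ is the identity. Let $V$ be the union of these neighbourhoods. This proves (1) and (2).

\emph{The maps.} By (iii), the maps $h_j$ converge locally uniformly on $\Omega$ to a map $h_\infty$ with $\lvert h_\infty - h_j \rvert \le 2\delta_j$ on $L_j$. For $i \ge j$, the difference $h_i - h_j$ is a continuous logarithm of $g_i/g_j$. It is therefore holomorphic on $\mathring L_j$, and so is $h_\infty - h_j$. By (iv), the map $f_1 = f e^{h_\infty}$ embeds every $L_{j-1}$ and sends $L_j \setminus \mathring L_{j-1}$ into $Y \setminus P_{r_{j-1}}$. Since $r_j \to \infty$, it is a proper holomorphic embedding of $\Omega$, which is (7).

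For $0 \le t < 1$, define $k_t : X \to \C^2$ by setting $k_t = h_j$ at $t = 1 - 2^{-j}$ and interpolating linearly in between. Let $f_t = f e^{k_t}$ on $\Phi_t(X)$. As $t \to 1$ we have $k_t \to h_\infty$ locally uniformly on $\Omega$, so $f_t(x)$ is jointly continuous on $\{(t,x) : x \in \Phi_t(X)\}$. Conditions (3) and (6) are immediate. Finally, $h_\infty$ and all the $k_t$ are bounded by $2\delta_0$ on $K_0$ and holomorphic on $\mathring K_0$, so (iv) gives (4) and (5).
\end{proof}

\end{document}
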